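\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\per}{\mathrm{per}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
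\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{A Torelli theorem for $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every $g\ge10$ there is a dense open subset of the moduli
space of curves of genus $g$ in characteristic $p$ in which each non-constant curve,
over any field, is determined by the $p$-divisible group of its Jacobian.
The bound on $g$ is optimal: for $g=4,\ldots,9$ the largest number of general curves
with the same $p$-divisible group is $9,4,3,2,2,2$. For curves with non-zero
Kodaira--Spencer class a fixed truncation suffices, and for large $p$ the
$p$-torsion of the Jacobian suffices.
\end{abstract}

\maketitle

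\section{Introduction}

Fix a prime $p$. For a curve $C$ of genus $g$ over a field $K$ of characteristic $p$
let $G(C)$ be the $p$-divisible group of its Jacobian. By \cite{BM} it carries the
same information as the Dieudonn\'e crystal given by the first crystalline cohomology of $C$.
Dieudonn\'e theory describes $p$-divisible groups by linear algebra over
many semiperfect rings and over perfectoid rings \cite{Lau}, and by now over all $p$-adic rings
\cite{GM,HL}. It thus provides a counterpart of Hodge structures of weight one.
In this article we prove the corresponding Torelli theorem.

\subsection*{Curves and their $p$-divisible groups.}

Over an algebraically closed field all ordinary curves of genus $g$ have the same
$p$-divisible group. So one has to exclude the curves that are defined over
\[
K^\flat=\bigcap_n K^{p^n},
\]
the largest perfect subfield of $K$. We call them \emph{constant}.
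For a function field over an algebraically closed field, or for a local field,
this is the usual notion.

Let $g\ge4$, and let $\MMM$ be the moduli scheme over $\FF_p$ of ordinary curves
of genus $g$ without non-trivial automorphisms. It is dense in the moduli stack of all curves.
We say that curves over $K$ have \emph{the same} $p$-divisible group
if their $p$-divisible groups become isomorphic over $K^{\sep}$.
The isomorphism need not respect the polarisations.

\begin{Thm}
\label{Th:Torelli}
If $g\ge10$, there is a dense open subscheme $U\subseteq\MMM$ with the following property.
Let $K$ be any field of characteristic $p$ and let $C\in U(K)$ be non-constant.
Then every curve over $K$ with the same $p$-divisible group as $C$ is isomorphic to $C$.
\end{Thm}

This fails for $g\le9$, and the failure can be measured exactly. Put
\[
\nu(g)=\left\lfloor\frac{(g-1)(g+2)}{(g-2)(g-3)}\right\rfloor,
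\qquad
\begin{array}{c|ccccccc}
g&4&5&6&7&8&9&\ge10\\ \hline
\nu(g)&9&4&3&2&2&2&1
\end{array}
\]

\begin{Thm}
\label{Th:Count}
For $g\ge4$ there is a dense open subscheme $U\subseteq\MMM$ such that for every field $K$
of characteristic $p$, at most $\nu(g)$ non-constant curves in $U(K)$ have the same
$p$-divisible group. In every dense open subscheme of $\MMM$ this number is attained
for $K=\bar\FF_p((t))$.
\end{Thm}

See \S\ref{Se:Torelli}. Two related facts are classical. If $K$ is separable over
the function field of $\MMM$, one can differentiate in all directions of the moduli space,
and for $g\ge5$ the Kodaira--Spencer map recovers the curve from the quadrics that contain its
canonical model. If $K$ is finitely generated, an isomorphism of $p$-divisible groups
over $K$ itself gives an isogeny of the Jacobians by de Jong \cite{Jong}.
The point of the theorems is that they also cover fields like $\bar\FF_p((t))^{\sep}$,
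which have only one direction of differentiation and no Galois group.
The crystalline Torelli theorem of Ogus \cite{Ogus} for supersingular K3 surfaces
is of a different nature, since there the crystal has moduli over a perfect field.

Theorem~\ref{Th:Count} implies that a field of definition of $G(C)$ is close to
being a field of definition of $C$.

\begin{Cor}
\label{Co:Descent}
Let $U$ be as in Theorem~\ref{Th:Count}, let $F'/F$ be a separable field extension,
and let $C\in U(F')$ be non-constant. If $G(C)$ descends to $F$,
then $C$ descends to an extension of $F$ in $F'$ of degree at most $\nu(g)$.
\end{Cor}

For example, let $F$ be a global function field and $F'$ its completion at one place.
Drinfeld \cite{Drinfeld} has asked which local systems in characteristic $p$ come from
abelian schemes. Given a suitable $p$-divisible group over $F$, Serre--Tate theory
produces abelian varieties over $F'$, and the difficulty is to show that one of them
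is algebraic over $F$. By the corollary this is automatic for the Jacobians of curves in $U$.

\subsection*{Finite group schemes.}

The $p^n$-torsion of an ordinary Jacobian is split if the curve is defined over $K^{p^n}$.
A statement on truncations must therefore exclude Frobenius twists of high order.

\begin{Thm}
\label{Th:Trunc}
For curves in $U(K)$ which are not defined over $K^p$, Theorems~\ref{Th:Torelli} and
\ref{Th:Count} hold with $G(C)[p^n]$ in place of $G(C)$, where $n$ depends only on $g$ and $p$.
For given $g$ one can take $n=1$ for all but finitely many $p$.
\end{Thm}

See Theorem~\ref{Th:Uniform} and \S\ref{Se:Level-one}.
The set $U$, the integer $n$, and the exceptional primes come from a compactness argument
and are not made explicit. We do not know if $n=1$ works for all $p$.

\subsection*{Serre--Tate periods.}

For $K$ separably closed, the extension class of an ordinary $p$-divisible group $G$ generates
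a finite $\ZZ_p$-submodule $P(G)$ of the $p$-adic completion of $K^\times$.
Apart from the last assertion of Theorem~\ref{Th:Trunc}, the proofs use only this module.
So for $g\ge10$ the curve is already determined by $P(G(C))$.

The first step is a version of Tate's isogeny theorem over arbitrary fields,
in which no unspecified open set appears. Call an ordinary abelian variety \emph{large}
if the Galois group of a finitely generated field of definition acts on its \'etale $p$-adic
Tate module with Zariski dense image in $\GL_g$.

\begin{Thm}
\label{Th:Intro-Isogeny}
Let $C$ and $C'$ be curves of genus $g\ge10$ over a separably closed field.
Assume that the Jacobian of $C$ is ordinary, large, and non-constant.
If $G(C)$ and $G(C')$ are isogenous, then so are the Jacobians.
\end{Thm}

See Theorem~\ref{Th:Isogeny}. The proof rests on Proposition~\ref{Pr:Ax},
an inequality in the style of Ax \cite{Ax}. It is a field-theoretic variant of
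Kowalski's Ax--Schanuel theorem for formal subtori in characteristic $p$ \cite{Kowalski},
and we give a short direct proof. We combine it with the Galois action on
Serre--Tate parameters, as in the work of Chai \cite{Chai:Families},
and with the minimal slope theorem of Tsuzuki and D'Addezio \cite{Tsuzuki,DA:Parabolicity}.
For related uses of $p$-adic monodromy in questions of unlikely intersections see
\cite{DvH,Jiang,LS,ST}.

The second step, Proposition~\ref{Pr:Generic}, is a characteristic $p$ version of a theorem of
Bardelli and Pirola \cite{BP} on Jacobians isogenous to the generic one.
The third step passes from the generic curve to an open set by an ultraproduct, in the spirit of
\cite{Hrushovski}. Ultraproducts have very large constant fields,
and this is why the first step is needed for arbitrary fields.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation}

Outside \S\ref{Se:Level-one} all fields have characteristic $p$. We write $\FF=\bar\FF_p$, and
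$\Omega_K$ denotes the module of absolute differentials. Curves are smooth, projective, and
geometrically connected. If $K$ is separably closed, then $K^\flat$ is algebraically closed,
and homomorphisms of abelian varieties over $K$ do not change under field extensions.
An abelian variety over $K$ is constant if it is defined over $K^\flat$.

Let $\AAA_g$ be the fine moduli scheme of principally polarised abelian varieties
of dimension $g$ with an auxiliary level structure. Its dimension is
\[
D=g(g+1)/2.
\]
The Jacobian locus has codimension $D-(3g-3)=(g-2)(g-3)/2$. Hence for $g\ge4$ we have
\begin{equation}
\label{Eq:nu}
r\le\nu(g)\quad\Longleftrightarrow\quad (r-1)D\le r(3g-3)-1.
\end{equation}

\section{Serre--Tate periods}
\label{Se:Periods}

This section collects standard facts on Serre--Tate parameters over a field;
see also \cite{Voloch,Chai:Families}.

\subsection{Kummer classes}

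For a field $K$ let
\[
Q(K)=\varprojlim K^\times/(K^\times)^{p^n},
\]
written additively. Since $K^\times$ has no $p$-torsion, this is a torsion free and
$p$-adically separated $\ZZ_p$-module, and $Q(K)/p^n=K^\times/(K^\times)^{p^n}$.
The map $\dlog:Q(K)/p\to\Omega_K$ is injective.

\begin{Lemma}
\label{Le:Q}
If $K/L$ is separable, $Q(L)\to Q(K)$ is injective. If $K/L$ is finite and purely inseparable,
this map is injective and becomes bijective after tensoring with $\QQ$.
\end{Lemma}

\begin{proof}
In the first case $L\cap K^{p^n}=L^{p^n}$. In the second case $K^{p^e}\subseteq L$ for some $e$.
The $p^e$-th power gives a map $Q(K)\to Q(L)$, and both compositions are multiplication by $p^e$.
\end{proof}

Let $L$ be a field with $[L:L^p]=p^m$ finite. Then
\[
R_L=\varprojlim\bar L\otimes_{L^{p^n}}L
\]
is a power series ring over $\bar L$ in the $m$ variables $1\otimes a_i-a_i\otimes1$,
where $(a_i)$ is a $p$-basis of $L$. Let $\Fm$ be its maximal ideal.
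We have an injective $\ZZ_p$-linear map
\begin{equation}
\label{Eq:c}
c:Q(L)\to1+\Fm,\qquad (u_n)_n\mapsto(u_n^{-1}\otimes u_n)_n.
\end{equation}
Its reduction modulo $\Fm^2$ is $\dlog$, with values in $\Fm/\Fm^2=\bar L\otimes_L\Omega_L$.

\subsection{Ordinary $p$-divisible groups}

Let $K$ be separably closed and let $G$ be an ordinary $p$-divisible group over $K$.
Put $\Lambda=T_pG(\bar K)$ and $\Lambda^t=T_pG^\vee(\bar K)$. Then $G$ is an extension of
$\Lambda\otimes\QQ_p/\ZZ_p$ by $\Hom(\Lambda^t,\mu_{p^\infty})$.
By Kummer theory its class is a linear map
\[
q_G:\Lambda\otimes\Lambda^t\to Q(K).
\]
For a homomorphism $f:G\to H$ we have
\begin{equation}
\label{Eq:funct}
q_H(fx,y)=q_G(x,f^\vee y).
\end{equation}

\begin{Defn}
The period module $P(G)\subseteq Q(K)$ is the image of $q_G$.
Its image in $Q(K)/p^n$ is denoted by $P_n(G)$.
\end{Defn}

The finite group $P_n(G)$ depends only on the isomorphism class of $G[p^n]$, and
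$P(G)=\varprojlim P_n(G)$. The space $P(G)\otimes\QQ$ depends only on the isogeny class of $G$.
We have $P(G^{(p)})=pP(G)$.

For an ordinary abelian variety $A$ we use the same notation with $G=A[p^\infty]$,
and we write $V_A=\Lambda\otimes\QQ$. Let $L\subseteq K$ be the separable closure
of a finitely generated field of definition of $A$. The base change of $A$ along the second factor
$L\to R_L$ is a deformation of $A_{\bar L}$. Its Serre--Tate parameters in the sense of \cite{Katz}
are the elements $c(q_A(x,y))$, because both lie in $1+\Fm$ and represent the Kummer classes of
the $p^n$-torsion for all $n$. Suppose that $A$ is principally polarised, so that
$\Lambda^t=\Lambda$. Then \cite[Thm.\ 2.1]{Katz} shows that $q_A$ is symmetric, and we view it as a map
\[
q_A:\Sym^2\Lambda\to Q(K).
\]

\begin{Lemma}
\label{Le:Frob}
Let $A$ be an ordinary principally polarised abelian variety over $K$.
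We have $P(A)\subseteq p^eQ(K)$ iff $A\cong B^{(p^e)}$ for a principally polarised
abelian variety $B$ over $K$. We have $P(A)=0$ iff $A$ is constant.
\end{Lemma}

\begin{proof}
If $P(A)\subseteq p^eQ(K)$, then $A[p^e]$ is the product of its identity component
and an \'etale subgroup $H$. For $B=A/H$ we get $B^{(p^e)}=A/A[p^e]\cong A$.
The polarisation and the level structure of $A$ are Frobenius twists of such
structures on $B_{\bar K}$, and these are defined over $K$.
In particular the moduli point of $A$ lies in $\AAA_g(K^{p^e})$.
If this holds for all $e$, it lies in $\AAA_g(K^\flat)$. The converse implications are clear.
\end{proof}

\section{Vanishing of Kummer classes}

A class in $Q(L)$ can be made zero by adjoining $p$-power roots. We show that
if no new constants appear, each such class costs one degree of imperfection.

\begin{Prop}
\label{Pr:Ax}
Let $K^\flat\subseteq L\subseteq K$ be fields with $[L:L^p]=p^m$, where $1\le m<\infty$.
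Then the kernel of $Q(L)\to Q(K)$ has rank at most $m-1$.
\end{Prop}

\begin{proof}
Let $N$ be a free submodule of the kernel of finite rank $d$.
For a finite purely inseparable extension $L'$ of $L$ in $K$ put
\[
N(L')=(N\otimes\QQ)\cap Q(L'),
\]
using Lemma~\ref{Le:Q}. Since $Q(L')$ is separated, $N(L')$ contains no $\QQ_p$-line and is
therefore free of rank $d$. It maps to zero in $Q(K)$ because $Q(K)$ is torsion free,
and $N(L')/p\to Q(L')/p$ is injective. Let $\rho(L')$ be the dimension of the $L'$-span of
$\dlog N(L')$ in $\Omega_{L'}$. We have $[L':L'^p]=p^m$, thus $\rho(L')\le m$.
After replacing $(L,N)$ by a suitable $(L',N(L'))$ we can assume that $N=N(L)$ and that
$\rho(L')\le\rho:=\rho(L)$ for all $L'$.

Let $e_1,\ldots,e_d$ be a basis of $N$, and consider the space of relations
\[
W=\Big\{(a_i)\in L^d\ \Big|\ \sum a_i\dlog e_i=0\Big\}.
\]
It has dimension $d-\rho$. We claim that $W$ is defined over $K^\flat$.

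Fix $n\ge1$ and choose $u_i\in L^\times$ representing $e_i$ modulo $p^{n+1}$.
Since $e_i$ vanishes in $Q(K)$, we can write $u_i=x_i^{p^n}$ with $x_i\in K$.
Let $L'=L(x_1,\ldots,x_d)$. Then $p^{-n}e_i$ lies in $N(L')$ and is represented by $x_i$ modulo $p$.
So the forms $\dlog x_i$ span a subspace of $\Omega_{L'}$ of dimension at most $\rho$.
The $p^n$-th power is an isomorphism from $L'$ onto
\[
M=L^{p^n}(u_1,\ldots,u_d)\subseteq L\cap K^{p^n}
\]
that maps $x_i$ to $u_i$. Hence the forms $\dlog u_i\in\Omega_M$ satisfy at least $d-\rho$
independent relations over $M$. These remain valid in $\Omega_L$, so they span $W$.
Thus the reduced echelon basis of $W$ has its entries in $K^{p^n}$.
As $n$ is arbitrary, the claim follows.

Since $K^\flat$ is a perfect subfield of $L$, the Cartier operator turns a relation
$(a_i)\in W$ with entries in $K^\flat$ into the relation $(a_i^{1/p})\in W$.
The reduced echelon basis is unique, so its entries lie in $\FF_p$.
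But $\dlog$ is injective on $N/p$. Hence $W=0$ and $d=\rho\le m$.

If $d=m$, then $u_1,\ldots,u_d$ is a $p$-basis of $L$. This gives $L=M\subseteq K^{p^n}$ for all $n$,
so $L=K^\flat$ is perfect, contrary to $m\ge1$.
\end{proof}

\section{The isogeny theorem}

In this section all abelian varieties are ordinary and principally polarised of dimension $g\ge2$.

\subsection{Large abelian varieties}

\begin{Defn}
An abelian variety $A$ is large if for a finitely generated field of definition $E$
the image of $\Gal(E^{\sep}/E)$ in $\GL(V_A)$ is Zariski dense.
\end{Defn}

This does not depend on $E$ since $\GL(V_A)$ is connected.

\begin{Lemma}
\label{Le:Large}
Let $A$ and $B$ be large abelian varieties over a finitely generated field $E$.
\begin{enumerate}
\item We have $\End(A_{\bar E})=\ZZ$.
\item If the Galois representations $\Sym^2V_A$ and $\Sym^2V_B$ are isomorphic,
then $A$ and $B$ are isogenous over $E^{\sep}$.
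\end{enumerate}
\end{Lemma}

\begin{proof}
We may replace $E$ by finite separable extensions.

(1) Over $E^{\sep}$ we have $q_A\ne0$. Otherwise $A$ would be defined over
$(E^{\sep})^\flat=\FF$ by Lemma~\ref{Le:Frob}, and the Galois image would be virtually abelian.
An endomorphism of $A$ and its Rosati adjoint act on $V_A$ by scalars,
and these are equal by \eqref{Eq:funct}. So the injective map
$\End(A_{\bar E})\otimes\ZZ_p\to\End(A_{\bar E}[p^\infty])$ has image $\ZZ_p$.

(2) Let $H$ be the identity component of the Zariski closure of the Galois image in
$\GL(V_A)\times\GL(V_B)$. It is reductive, and $V_A$, $V_B$, and their symmetric squares are
absolutely irreducible representations of $H$. The highest weight of the symmetric square
is twice the original one. Hence we can assume that $V_A\cong V_B$ as Galois representations.

Extend $A$ and $B$ to ordinary abelian schemes over a smooth variety over a finite field with
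function field $E$. Their Dieudonn\'e isocrystals are overconvergent \cite{Etesse}.
By (1) and the theorem of Zarhin and Mori \cite[Ch.\ XII]{MB}, the $\ell$-adic Tate modules of $A$ and $B$
are absolutely irreducible under every open subgroup of the Galois group.
The identity component of the monodromy group, with its tautological representation, is the same
for a semisimple $\ell$-adic sheaf and a compatible semisimple overconvergent $F$-isocrystal
\cite[Thm.\ 1.2.1]{DA:Monodromy}. Applying this to semisimplifications we see that both
overconvergent $F$-isocrystals are irreducible.

Two irreducible overconvergent $F$-isocrystals with constant slopes are isomorphic if
their subobjects of minimal slope are isomorphic;
see \cite{Tsuzuki} and \cite[Cor.\ 1.1.4]{DA:Parabolicity}.
Here these subobjects correspond to the duals of $V_A$ and $V_B$. It follows that
$A[p^\infty]$ and $B[p^\infty]$ are isogenous over $E$ by \cite{BM},
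and then $A$ and $B$ are isogenous by \cite[Thm.\ 2.6]{Jong}.
\end{proof}

\subsection{Abelian varieties with the same periods}

\begin{Thm}
\label{Th:Isogeny}
Let $A_1,\ldots,A_r$ be pairwise non-isogenous abelian varieties over a separably closed field $K$
such that $P=P(A_j)\otimes\QQ$ is non-zero and independent of $j$.
Assume that all $A_j$ are large, or that $r=2$ and $A_1$ is large.
Let $E\subseteq K$ be a finitely generated field of definition of the $A_j$,
and let $m$ be the transcendence degree of $K^\flat E$ over $K^\flat$. Then
\[
(r-1)D\le m-1.
\]
\end{Thm}

\begin{proof}
Let $k=K^\flat$ and let $L$ be the separable closure of $kE$ in $K$.
Then $[L:L^p]=p^m$, and $m\ge1$ since $P\ne0$. Put $V_j=V_{A_j}$.
The extension classes over $L$ give a linear map
\[
q:\bigoplus_j\Sym^2V_j\to Q(L)\otimes\QQ.
\]

We first arrange that the kernel of $q$ is stable under $\Gal(E^{\sep}/E)$.
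After adjoining to $E$ finitely many elements of $k$, there is a subfield $k_0\subseteq E\cap k$
over which $E$ has transcendence degree $m$. Let $\bar k_0$ be its algebraic closure in $k$
and let $L_0\subseteq L$ be the separable closure of $\bar k_0E$.
The fields $k$ and $\bar k_0E$ are algebraically independent over the algebraically closed field
$\bar k_0$, hence linearly disjoint. So $L/L_0$ is separable, and by Lemma~\ref{Le:Q}
the kernel of $q$ can be computed over $L_0$. Over $L_0$ the map $q$ is equivariant for
$\Gal(L_0/k_0^{\per}E)=\Gal(E^{\sep}/E)$. This gives the required stability.

Thus the image of $q$ is a Galois representation. It is the sum of the images $P_j$ of the $\Sym^2V_j$,
and each $P_j$ maps onto $P$. By Proposition~\ref{Pr:Ax} the kernel of
\begin{equation}
\label{Eq:sum}
P_1+\ldots+P_r\to P
\end{equation}
has dimension at most $m-1$. If $A_j$ is large, $P_j\cong\Sym^2V_j$ is irreducible of dimension $D$.

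Assume that all $A_j$ are large. By Lemma~\ref{Le:Large} the $P_j$ are pairwise non-isomorphic,
so their sum is direct. Since $\dim P\le D$, the kernel of \eqref{Eq:sum} has dimension at least $(r-1)D$.

It remains to treat the case where $r=2$ and $A_2$ is not large. If $P_1\subseteq P_2$, then
$\Sym^2V_1\cong\Sym^2V_2$ for reasons of dimension. Then the Zariski closure of the Galois
image in $\GL(V_2)$ has dimension $g^2$, which is excluded. So $P_1\cap P_2=0$.
As $P_2$ maps onto $P$, the kernel of \eqref{Eq:sum} has dimension at least $D$.
\end{proof}

\begin{Remark}
\label{Rk:Jac}
One can take for $E$ the field generated by the moduli points of the $A_j$ in $\AAA_g$.
If these points lie in the Jacobian locus, then $m\le r(3g-3)$, and for $g\ge4$ the theorem gives
$r\le\nu(g)$ by \eqref{Eq:nu}. In view of Lemma~\ref{Le:Frob}, the case $r=2$ proves
Theorem~\ref{Th:Intro-Isogeny}.
\end{Remark}

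\section{Isogenies of the generic Jacobian}

From now on $g\ge4$. A curve is called \emph{generic} if it lies over the generic point of $\MMM$.

\subsection{Periods and monodromy of curves}

\begin{Lemma}
\label{Le:KS}
Let $K$ be separably closed, let $C\in\MMM(K)$ with Jacobian $J$,
and let $x_1,\ldots,x_g$ be a basis of $\Lambda=T_pJ(\bar K)$.
\begin{enumerate}
\item The curve $C$ is defined over $K^p$ iff $P_1(J)=0$. It is constant iff $P(J)=0$.
\item If $C$ is the tautological curve over $K=\FF(\MMM)^{\sep}$, there is a set of $3g-3$ monomials
$x_ix_j$, including $x_1x_1,\ldots,x_1x_g$, whose images under $\dlog\circ\,q_J$ form a basis of $\Omega_K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The element $x_i$ is a character of the formal group of $J$. The inverse images
$\omega_i$ of $dT/T$ under these characters form a basis of $H^0(C,\omega_C)$.
The cotangent space of $\MMM$ at $C$ is $H^0(C,\omega_C^{\otimes2})$, and the codifferential
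of the Torelli map is the multiplication of differentials \cite{OS}.
By \cite[Thm.\ 3.7.1]{Katz} and \S\ref{Se:Periods}, the Kodaira--Spencer map
$H^0(C,\omega_C^{\otimes2})\to\Omega_K$ therefore sends $\omega_i\omega_j$ to $\pm\dlog q_J(x_ix_j)$.
Since $C$ is not hyperelliptic, the products $\omega_i\omega_j$ span $H^0(C,\omega_C^{\otimes2})$
by Noether's theorem \cite{SD}. The products $\omega_1\omega_j$ are linearly independent. This gives (2).

It also shows that $P_1(J)=0$ iff the Kodaira--Spencer map is zero, that is, iff $C\in\MMM(K^p)$.
In that case $C$ is the Frobenius twist of a curve in $\MMM(K)$ with period module $p^{-1}P(J)$.
Iterating this gives the rest of (1).
\end{proof}

Let $J$ be the Jacobian of the tautological curve over $\FF(\MMM)$.
The absolute Galois group of this field maps onto
\begin{equation}
\label{Eq:Mon}
\prod_{\ell\ne p}\Sp(T_\ell J)\qquad\text{and onto}\qquad\GL(\Lambda);
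\end{equation}
see \cite[\S5]{DM} for the first group and \cite{Ekedahl,AP} for the second.
In particular the Jacobian of a generic curve is large.

We also use the following fact. Let $V$ be a $\QQ_\ell$-vector space, where $\ell$ is any prime,
and let $T,T'\subset V$ be lattices that are not proportional.
Then $\SL(T)$ and $\SL(T')$ generate $\SL(V)$. Indeed, they are distinct maximal compact subgroups,
and by a theorem of Tits \cite{Prasad} the group $\SL(V)$ has no proper non-compact open subgroup.
The same holds for symplectic groups if both lattices are self-dual up to a scalar.

\subsection{Degrees of Kummer classes}

Let $L$ be a field with $[L:L^p]=p^m$ finite. By \eqref{Eq:c}, a tuple $e\in Q(L)^m$ defines
a morphism from $\Spf R_L$ to the formal torus of dimension $m$. Its degree is
\[
\deg_L(e)=\dim_{\bar L}R_L/(c(e_1)-1,\ldots,c(e_m)-1),
\]
which may be infinite. This is a multiplicative relative of the Lindstr\"om valuation of
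an algebraic matroid \cite{BDP}. It is invariant under automorphisms of $L$.

\begin{Lemma}
\label{Le:deg}
\begin{enumerate}
\item If the forms $\dlog e_i$ are a basis of $\Omega_L$, then $\deg_L(e)=1$.
\item For $a\in M_m(\ZZ_p)$ with $\det a\ne0$ we have $\deg_L(ae)=|\det a|_p^{-1}\deg_L(e)$.
\item For $L'/L$ finite and purely inseparable, $\deg_{L'}(e)=[L':L]\deg_L(e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) the elements $c(e_i)-1$ generate $\Fm$. A local homomorphism of finite degree between
power series rings in $m$ variables is finite free, so degrees are multiplicative.
The matrix $a$ defines an isogeny of the formal torus of degree $|\det a|_p^{-1}$, which gives (2).
In (3) the systems of fields $L^{p^n}$ and $L'^{p^n}$ are cofinal in each other,
so $R_{L'}=R_L\otimes_LL'$.
\end{proof}

By (2) the function $\deg_L$ extends to $(Q(L)\otimes\QQ)^m$ in such a way that (2) holds for
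all $a\in\GL_m(\QQ_p)$, and (3) remains valid.

\subsection{Jacobians isogenous to the generic one}

\begin{Prop}
\label{Pr:Generic}
Let $C$ and $C'$ be curves of genus $g\ge4$ over an algebraically closed field
with isogenous Jacobians $J$ and $J'$. If $C$ is generic, then $C'\cong C^{(p^e)}$ for some $e\in\ZZ$.
\end{Prop}

\begin{proof}
Let $E$ and $E'$ be the fields generated over $\FF$ by the moduli points of $C$ and $C'$.
A finite subgroup scheme of an ordinary abelian variety over an algebraically closed field
is the product of an \'etale and a multiplicative one, so it descends to every
algebraically closed field of definition. With the classical Torelli theorem this gives
$\bar E=\bar E'$. In particular $C'$ is generic as well, and we can work over $\bar E$.
Let $\varphi:J\to J'$ be a quasi-isogeny. Since $\End(J)=\ZZ$ by Lemma~\ref{Le:Large},
it respects the polarisations up to a factor $\mu\in\QQ_{>0}$.
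We identify the rational Tate modules of $J$ and $J'$ by $\varphi$.

\emph{Step 1: the lattices $\Lambda$ and $\Lambda'$ of $J$ and $J'$ in $V=V_J$ are proportional.}
Let $m=3g-3$, let $L=E^{\sep}$ and $L'=E'^{\sep}$. For $b\in(\Sym^2V)^m$ put
\[
f(b)=\deg_L(q_J(b)),\qquad f'(b)=\deg_{L'}(q_{J'}(b)).
\]
The field $LL'$ is finite and purely inseparable over $L$ and over $L'$,
and over this field $q_{J'}=\mu q_J$ by \eqref{Eq:funct}.
By Lemma~\ref{Le:deg} the functions $f$ and $f'$ differ by a constant factor.
By Galois invariance and \eqref{Eq:Mon}, $f$ is invariant under $\SL(\Lambda)$
and $f'$ is invariant under $\SL(\Lambda')$. If the lattices are not proportional,
$f$ is therefore invariant under $\SL(V)$.

Let $b$ be the tuple of monomials given by Lemma~\ref{Le:KS} (2), so $f(b)=1$.
Define $\gamma\in\SL(V)$ by $\gamma x_1=p^{g-1}x_1$ and $\gamma x_i=p^{-1}x_i$ for $i>1$.
It multiplies each entry of $b$ by a power of $p$, and the sum of the exponents is
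\[
(2g-2)+(g-1)(g-2)-2(2g-3)=(g-2)(g-3).
\]
Thus $f(\gamma b)=p^{(g-2)(g-3)}\ne1$, a contradiction.

\emph{Step 2: reduction to an isogeny prime to $p$.}
By Step 1 we can scale $\varphi$ such that $\Lambda=\Lambda'$. The Frobenius isogeny is
bijective on \'etale $p$-adic Tate modules and multiplies polarisations by $p$.
After replacing $C'$ by a Frobenius twist, with positive or negative exponent,
we can thus also assume that $\mu$ is a $p$-adic unit.
By duality $\varphi$ then induces an isomorphism of the $p$-divisible groups.

\emph{Step 3: the lattices $T_\ell J$ and $T_\ell J'$ are proportional for $\ell\ne p$.}
Let $T=\prod_{\ell\ne p}T_\ell J$. Consider pairs consisting of $\tau\in\Aut(\bar E/\FF)$
and a quasi-isogeny $\psi:{}^\tau\!J\to J$ which respects the polarisations and is an isomorphism
on $p$-divisible groups. Such a pair gives a symplectic automorphism $\psi\circ\tau$ of $T\otimes\QQ$,
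and these automorphisms form a group $\Sigma$. By \eqref{Eq:Mon} for $J$ and for $J'$,
the group $\Sigma$ contains $\Sp(T_\ell J)$ and $\Sp(T_\ell J')$, embedded in the factor at $\ell$.
If the two lattices are not proportional, $\Sigma$ contains $\Sp(T_\ell J\otimes\QQ)$.

For $\gamma=\psi\circ\tau$ in this group, the Hecke translate of $J$ with Tate module $\gamma T$
is ${}^\tau\!J$, which is a Jacobian. Since $C$ is generic, the closure of the Jacobian locus is
then stable under the $\ell$-adic Hecke correspondences. But the $\ell$-adic Hecke orbit of
an ordinary point is dense in the moduli space of abelian varieties \cite{Chai:Dense}.
As $3g-3<D$, this is a contradiction.

By Steps 2 and 3 a rational multiple of $\varphi$ is an isomorphism.
It respects the principal polarisations since $\End(J)=\ZZ$. Hence $C'\cong C$.
\end{proof}

\section{The Torelli theorem}
\label{Se:Torelli}

In this section a \emph{Jacobian} over a separably closed field $K$ means an ordinary
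principally polarised abelian variety of dimension $g$ over $K$ which becomes
the Jacobian of a curve over an algebraically closed extension of $K$.
We say that it is generic, or that it lies in an open subscheme of $\MMM$, if this holds for the curve.

\subsection{Upper bounds}

\begin{Prop}
\label{Pr:Torelli-generic}
Let $J_1,\ldots,J_r$ be pairwise non-isomorphic Jacobians over a separably closed field
such that $P(J_j)$ is non-zero and independent of $j$.
\begin{itemize}
\item[(a)] If all $J_j$ are generic, then $r\le\nu(g)$.
\item[(b)] If $J_1$ is generic and $g\ge10$, then $r=1$.
\end{itemize}
\end{Prop}

\begin{proof}
In (b) we assume that $r=2$ and derive a contradiction. In both cases the $J_j$ are pairwise
non-isogenous. Indeed, if two of them are isogenous, Proposition~\ref{Pr:Generic} gives
$J_i\cong J_j^{(p^e)}$ for some $i\ne j$ and $e\ge0$. Then $P(J_i)=p^eP(J_j)$, so $e=0$, which is excluded.
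Since generic Jacobians are large, Theorem~\ref{Th:Isogeny} and Remark~\ref{Rk:Jac} give
$r\le\nu(g)$, and $\nu(g)=1$ for $g\ge10$.
\end{proof}

\begin{Thm}
\label{Th:Uniform}
There are a dense open subscheme $U\subseteq\MMM$ and an integer $n$ with the following property.
Let $J_1,\ldots,J_r$ be pairwise non-isomorphic Jacobians over a separably closed field
such that $P_n(J_j)$ is independent of $j$ and $P_1(J_j)\ne0$.
\begin{itemize}
\item[(a)] If all $J_j$ lie in $U$, then $r\le\nu(g)$.
\item[(b)] If $J_1$ lies in $U$ and $g\ge10$, then $r=1$.
\end{itemize}
\end{Thm}

\begin{proof}
It suffices to find $(U,n)$ for (a) and (b) separately. The scheme $\MMM$ has only countably many
open subsets. Choose dense open subschemes $U_1\supseteq U_2\supseteq\ldots$ whose intersection is
the generic point. Suppose that for each $i$ the assertion fails for $(U,n)=(U_i,i)$.
Then there is a counterexample $J_{i,1},\ldots,J_{i,r}$ with $r=\nu(g)+1$
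over a separably closed field $K_i$.

Let $K$ be the ultraproduct of the $K_i$ for a non-principal ultrafilter. It is separably closed.
For a scheme $X$ of finite type over $\FF_p$, the set $X(K)$ is the ultraproduct of the
$X(K_i)$, compatibly with constructible subsets of $X$.
So we obtain pairwise non-isomorphic Jacobians $J_1,\ldots,J_r$ over $K$.
If $J_{i,j}$ lies in $U_i$ for all $i$, then $J_j$ lies in every $U_i$ and is thus generic.

Fix $s\ge1$. The group scheme $J_{i,j}[p^s]$ is isomorphic to the extension of $(\ZZ/p^s)^g$ by
$\mu_{p^s}^g$ defined by a matrix with entries in $K_i^\times$.
Such an isomorphism is given by a bounded number of elements subject to polynomial conditions.
Hence $J_j[p^s]$ is the extension defined by the ultraproduct of these matrices,
and $P_s(J_j)$ is the ultraproduct of the groups $P_s(J_{i,j})$.
These groups are independent of $j$ for $i\ge s$. It follows that $P(J_j)$ is independent of $j$
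and that $P_1(J_j)\ne0$. This contradicts Proposition~\ref{Pr:Torelli-generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Torelli} and of the upper bound in Theorem~\ref{Th:Count}]
Let $U$ be as in Theorem~\ref{Th:Uniform}. Since $\MMM$ is a fine moduli scheme,
we can replace $K$ by $K^{\sep}$; this preserves non-constancy.
The Jacobians $J_j$ of the curves in question have the same period module $P$,
which is non-zero by Lemma~\ref{Le:KS}. Let $e$ be maximal with $P\subseteq p^eQ(K)$.
By Lemma~\ref{Le:Frob} we can write $J_j=B_j^{(p^e)}$. The $B_j$ are Jacobians with period module
$p^{-e}P$, so $P_1(B_j)\ne0$. Since $U$ is defined over $\FF_p$, the Jacobian $B_j$
lies in $U$ if $J_j$ does. Now apply Theorem~\ref{Th:Uniform} to the $B_j$
and use the classical Torelli theorem.
\end{proof}

In the same way, with $e=0$, Theorem~\ref{Th:Uniform} and Lemma~\ref{Le:KS} give the upper bounds
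in the first assertion of Theorem~\ref{Th:Trunc}.

\subsection{Sharpness}

The next result completes the proof of Theorem~\ref{Th:Count}.

\begin{Prop}
\label{Pr:Sharp}
Every dense open subscheme $U\subseteq\MMM$ has $\nu(g)$ distinct points over $K=\FF((t))$
which are not defined over $K^p$ and have the same $p$-divisible group.
\end{Prop}

\begin{proof}
Let $r=\nu(g)$ and choose distinct points $z_1,\ldots,z_r\in U(\FF)$. The associated principally
polarised $p$-divisible groups are ordinary, so we can identify all of them with one $G_0$.
The deformation space $\DDD$ of the polarised group $G_0$ is formally smooth of dimension $D$.
By the Serre--Tate theorem and Noether's theorem, the formal completion of $U_\FF$ at $z_j$
is a formally smooth closed formal subscheme of $\DDD$ of dimension $3g-3$.
The intersection of these $r$ subschemes contains the closed point, so its dimension is at least
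$r(3g-3)-(r-1)D$. This is positive by \eqref{Eq:nu}.

Hence the intersection has a non-constant point with values in $\FF[[t]]$.
It gives $r$ non-constant points of $U(\FF[[t]])$ with isomorphic $p$-divisible groups.
They are distinct since their reductions are. By Lemma~\ref{Le:KS}, the largest $e$ such that
the curve is defined over $K^{p^e}$ is the same for all of them. Write the curves as $p^e$-th
Frobenius twists of curves in $U(K)$. This divides all extension classes by $p^e$,
so the new curves still have the same $p$-divisible group.
\end{proof}

\subsection{Fields of definition}

\begin{proof}[Proof of Corollary~\ref{Co:Descent}]
Let $F_1\subseteq F'$ be generated over $F$ by the coordinates of the point $C\in U(F')$.
Put $r=\nu(g)+1$ and suppose that $[F_1:F]\ge r$.

We claim that the tensor power $F_1^{\otimes r}$ over $F$ has a minimal prime ideal modulo which
the $r$ embeddings of $F_1$ are distinct. This is clear if $F_1/F$ is finite, since it is separable.
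Otherwise let $x\in F_1$ be transcendental over $F$, with images $x_i\in F_1^{\otimes r}$.
This ring is flat over $F[x_1,\ldots,x_r]$, so no minimal prime contains $x_i-x_j$ for $i\ne j$.

Choose a minimal prime of $F'^{\otimes r}$ above this prime, and let $K$ be its residue field.
Since $F'/F$ is separable, $K$ is separable over each of the $r$ copies of $F'$.
Thus the $r$ inverse images of $C$ are distinct non-constant points of $U(K)$.
They have the same $p$-divisible group because $G(C)$ descends to $F$.
This contradicts Theorem~\ref{Th:Count}.
\end{proof}

\section{The $p$-torsion for large primes}
\label{Se:Level-one}

It remains to prove the last assertion of Theorem~\ref{Th:Trunc}. We pass to characteristic zero,
where the Ax--Schanuel theorem of Mok, Pila, and Tsimerman takes the place of Proposition~\ref{Pr:Ax}.

For a curve $C$ over a field $K$ with a derivation $\partial$ let
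\[
H(C)=(H^1_{\mathrm{dR}}(C/K),\nabla_\partial,\Fil^1)
\]
be its de Rham cohomology with the Gauss--Manin connection and the Hodge filtration.
In characteristic $p$ this triple depends only on $G(C)[p]$, since it is the value at $K$
of the Dieudonn\'e crystal of this group scheme together with the image of its module of
invariant differentials \cite{BBM}. In characteristic zero we call a curve generic if it
lies over the generic point of the moduli space over $\QQ$.

\begin{Prop}
\label{Pr:Char0}
Let $(K,\partial)$ be a differential field of characteristic zero.
Let $C_1,\ldots,C_r$ be curves of genus $g\ge4$ over $K$, pairwise non-isomorphic over $\bar K$,
such that all $H(C_j)$ are isomorphic and $\Fil^1$ is not stable under $\nabla_\partial$.
Assume that all $C_j$ are generic, or that $r=2$ and $C_1$ is generic. Then $r\le\nu(g)$.
\end{Prop}

\begin{proof}
We can assume that the curves have level structures and that $K$ is finitely generated as
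a differential field. By Seidenberg's theorem \cite{Seidenberg} it embeds into the differential
field of meromorphic functions on a disc $\Delta$. After shrinking $\Delta$,
the Jacobians define a holomorphic map $z=(z_j):\Delta\to\AAA_g(\CC)^r$.
Let $\tau_j$ be the period map of $z_j$, with values in the Grassmannian of $g$-planes in $\CC^{2g}$.
By the hypothesis each $\tau_j$ is non-constant, and
\begin{equation}
\label{Eq:tau}
\tau_j=\gamma_j\tau_r\qquad\text{for constant matrices }\gamma_j\in\GL_{2g}(\CC).
\end{equation}
Let $Z$ be the Zariski closure of $z(\Delta)$, so $\dim Z\le r(3g-3)$.
Let $S\subseteq\Sp_{2g}^r$ be the connected algebraic monodromy group of the smooth locus of $Z$.

Suppose that $C_j$ is generic. For all but countably many $t$ the curve at $z_j(t)$ is then
generic over $\QQ$. Such curves are conjugate under $\Aut(\CC)$, so their Jacobians have
Mumford--Tate group $\GSp_{2g}$, and by \cite{BP} they are not isogenous to the Jacobian of any
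other curve. The $j$-th projection of $S$ is normal in the derived generic Mumford--Tate
group \cite{Andre}, and it is non-trivial since $\tau_j$ is non-constant. So it is $\Sp_{2g}$.

Moreover, for $i\ne j$ the projection of $S$ to the factors $i$ and $j$ is not the graph of an
automorphism of $\Sp_{2g}$. Otherwise, on a finite cover of the smooth locus of $Z$,
the homomorphisms between the two rational local systems would form a line.
By the theorem of the fixed part this line has Hodge type $(0,0)$, which gives an isogeny of the
Jacobians. By Goursat's lemma we conclude that $S=\Sp_{2g}^{r-1}\times S_r$ in both cases,
where $S_r$ is the last projection of $S$.

Let $X$ be the smallest weakly special subvariety of $\AAA_g^r$ that contains $Z$.
It is uniformised by the hermitian symmetric domain $\tilde X$ of $S$, which is the product
of $r-1$ Siegel spaces and the domain of $S_r$. By \eqref{Eq:tau} the image of $(\tau_j)$
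lies in an irreducible algebraic subvariety $Y\subseteq\tilde X$ of codimension at least $(r-1)D$.

The Ax--Schanuel theorem \cite[Thm.\ 1.1]{MPT} states the following. If $W\subseteq\tilde X\times X$ is
algebraic, and if $W'$ is an analytic component of its intersection with the graph of the uniformisation
whose image in $X$ lies in no proper weakly special subvariety, then
$\dim W\ge\dim W'+\dim X$. We apply it to $W=Y\times Z$ and a component that contains the
image of $\Delta$. This gives $\dim Z\ge1+(r-1)D$, and we conclude by \eqref{Eq:nu}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Th:Trunc}]
Suppose that for infinitely many $p$ one of the two upper bounds fails for $n=1$ and every $U$.
We can assume that it is always the same one. Choose a descending sequence of
open subsets $U_i$ of the moduli space of curves over $\ZZ$ whose intersection is the generic point.
There are distinct primes $p_i$ and counterexamples $C_{i,1},\ldots,C_{i,r}$ with $r=\nu(g)+1$ over
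separably closed fields $K_i$ of characteristic $p_i$, relative to the fibre of $U_i$ at $p_i$.

Since $C_{i,1}$ is not hyperelliptic and not defined over $K_i^{p_i}$, there is a derivation
$\partial_i$ of $K_i$ for which the Hodge filtration of $C_{i,1}$ is not stable under
$\nabla_{\partial_i}$. The triples $H(C_{i,j})$ for $j=1,\ldots,r$ are isomorphic because the
$p_i$-torsion group schemes are. A non-principal ultraproduct of the $(K_i,\partial_i)$ is a differential
field of characteristic zero. The de Rham bundle with its connection and filtration is defined on the
moduli stack of curves over $\ZZ$, so the formation of $H$ commutes with the ultraproduct.
The resulting $r$ curves contradict Proposition~\ref{Pr:Char0}.

Finally, for every $n$ the number $\nu(g)$ is attained by Proposition~\ref{Pr:Sharp}.
\end{proof}

\end{document}
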